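\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Horizon Entropy Production and the Uniqueness of $f(R)$ Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20mm}
\centerline{{\bf Abstract}}
\vspace{5mm}
At a static black hole horizon and at the apparent horizon of a
Friedmann-Robertson-Walker (FRW) universe, the field equations of $f(R)$ gravity
are known to take the form of a first law with an extra term $Td\bar S$, which is
usually read as entropy production. A true production term has a definite sign,
and in this paper we ask in which theories such a sign is possible. For $f(R)$
gravity we write the null field equation on an arbitrary null horizon as an exact
first law whose production term is non-negative when $f'(R)\geq0$. Our main result
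is the converse. In four dimensions, a smooth parity-even Lagrangian
$L(g_{ab},R_{abcd})$ obeys the Clausius inequality $\oint\delta Q/T\leq0$ for all
cyclic processes of a horizon if and only if it is $f(R)$ with $f'\geq0$, up to
the topological Gauss-Bonnet term. No formula for the entropy is assumed, and the
temperature may be any positive functional of the metric and its first two
derivatives on the horizon. In higher dimensions we prove the same statement for
$L={\cal F}(R,R_{ab}R^{ab},R_{abcd}R^{abcd})$ plus arbitrary Lovelock terms. In
particular Lovelock gravity, which needs no production term in spherical symmetry,
has horizons that absorb positive energy forever without changing.
\end{titlepage}

\section{Introduction}

A stationary black hole is a thermal system with temperature $T=\kappa/2\pi$, where
$\kappa$ is the surface gravity, and in Einstein gravity its entropy is $A/4G$
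\cite{BCH,BH}. When the action contains higher powers of the curvature, the area is
replaced by Wald's Noether charge \cite{Wald}. For a Lagrangian $f(R)$ this is
\begin{equation}
S_W=\frac{1}{4G}\int F\,dA,\qquad F=f'(R).
\end{equation}
Jacobson \cite{Jac} showed that the relation between gravity and thermodynamics
also runs in the opposite direction, since the Einstein equations follow from
$\delta Q=TdS$ on local Rindler horizons. For $f(R)$ gravity, Eling, Guedens and
Jacobson \cite{EGJ} found that this relation has to be replaced by an entropy
balance
\begin{equation}\label{balance}
dS=\frac{\delta Q}{T}+d_iS ,
\end{equation}
with an internal production $d_iS$ due to bulk viscosity. This local balance was
developed further in \cite{CL,Yok}.

A similar term occurs at the horizons of black holes and of the universe. The
Einstein and Lovelock equations reduce to an ordinary first law at a static
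spherical horizon \cite{Pad} and at the FRW apparent horizon \cite{AC1}. For $f(R)$
gravity, Akbar and Cai \cite{AC} obtained instead
\begin{equation}\label{AClaw}
dE=TdS-PdV+Td\bar S,\qquad dE=TdS+WdV+Td\bar S
\end{equation}
in these two settings, where $P$ is the radial pressure and $W$ the work density.
They interpreted $d\bar S$ as entropy production, and asked why $f(R)$ gravity needs
it while Lovelock gravity does not. The term can be moved into the energy or the
entropy by a redefinition \cite{AC,GW,BGT}, and its meaning is still debated
\cite{Pai}. What separates a production term from a matter of bookkeeping is its
sign. The FRW expression for $d\bar S$ is linear in the second time derivative of
$F$ and has no definite sign.

The sign has been studied mainly through the second law for null horizons.
Jacobson, Kang and Myers \cite{JKM} proved an exact second law for $f(R)$ theories
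with $F>0$, and the laws of dynamical horizons carry over to these theories in the
Einstein frame \cite{KTZZ,APS}. For a general Lagrangian, the second law is known
for linear perturbations of a stationary horizon \cite{Wall,HWZ}, and beyond linear
order in the sense of effective field theory \cite{HKR,DR}. The negative results
closest to ours concern particular theories. The Lovelock entropy can decrease in a
merger \cite{SW}, and Gauss-Bonnet gravity violates the quantum focusing conjecture
\cite{FKM}. Very recently Suryaatmadja and Mann \cite{SM} found an obstruction to a
local entropy law on arbitrary horizon cuts in five-dimensional
Einstein-Gauss-Bonnet gravity, and noted that $f(R)$ gravity must escape any such
obstruction. To our knowledge, it has not been determined which theories admit an
exact balance (\ref{balance}) with $d_iS\geq0$. The difficulty is that neither $S$
nor $T$ is known away from equilibrium.

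In this paper we answer this question for all parity-even Lagrangians
$L(g_{ab},R_{abcd})$ in four dimensions. We eliminate the unknown entropy as
Clausius did, by considering cycles. Then, following the idea of Coleman and Noll
in continuum mechanics \cite{CN}, we regard the inequality as a restriction on the
theory, to be satisfied by every process. We find that $f(R)$ gravity with
$F\geq0$ is the only theory that survives.

The plan of the paper is the following. In Sec.~2 we obtain an exact first law for
$f(R)$ gravity without any symmetry. In Sec.~3 we formulate the Clausius inequality
for a general Lagrangian and derive two consequences of it. These are solved in
four dimensions in Sec.~4, and for a large class of theories in higher dimensions
in Sec.~5. Sec.~6 contains our conclusions.

\section{First law of $f(R)$ gravity at a null horizon}

Consider a null hypersurface ${\cal H}$ in a spacetime of dimension $D=n+2$, with
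closed cross-sections $\Sigma$. Near ${\cal H}$ the metric can be written as
\begin{equation}\label{metric}
ds^2=2\,dt\,dr-U\,dt^2+2\beta_i\,dt\,dx^i+\gamma_{ij}\,dx^idx^j ,
\end{equation}
where $U$, $\beta_i$ and $\gamma_{ij}$ depend on all the coordinates, and
$U=\beta_i=0$ on the horizon $r=0$. The generator $\ell=\partial_t$ satisfies
$\ell_a=\nabla_ar$ and $\ell^b\nabla_b\ell^a=\kappa\ell^a$ on ${\cal H}$, with
$\kappa=\partial_rU/2$. The second fundamental form is
$K_{ij}=\dot\gamma_{ij}/2=\sigma_{ij}+\theta\gamma_{ij}/n$, where a dot denotes
$\partial_t$. We write $\sigma^2=\sigma_{ij}\sigma^{ij}$ for the squared shear, and
an index $\ell$ means contraction with $\ell^a$.

The $\ell\ell$ component of the $f(R)$ field equations and the Raychaudhuri equation
are
\begin{equation}\label{fReq}
8\pi G\,T_{\ell\ell}=FR_{\ell\ell}-\ddot F+\kappa\dot F,\qquad
R_{\ell\ell}=-\dot\theta+\kappa\theta-\frac{\theta^2}{n}-\sigma^2 .
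\end{equation}
The Wald entropy density $s=F\sqrt\gamma/4G$ satisfies
\begin{equation}
\ddot s-(\kappa+2\theta)\dot s=\frac{\sqrt\gamma}{4G}
\left[\ddot F-\kappa\dot F+F(\dot\theta-\kappa\theta-\theta^2)\right].
\end{equation}
Combining these equations, we get
\begin{equation}\label{ident}
(\kappa+2\theta)\dot s-\ddot s=2\pi\sqrt\gamma\,T_{\ell\ell}
+s\left(\sigma^2+\frac{n+1}{n}\theta^2\right).
\end{equation}

Under a rescaling $\ell\to w\ell$, the combination $\kappa+2\theta$ becomes
$\dot w+(\kappa+2\theta)w$. To the future of any cross-section we can therefore
choose the parameter $t$ so that $\kappa+2\theta=2\pi T$ is a positive constant.
This is a variant of the dressing time of \cite{CFL}. Integrating (\ref{ident}) over
$\Sigma$ then gives the first law
\begin{equation}\label{first}
TdS=\delta Q+Td_iS ,
\end{equation}
where $\delta Q=dt\int T_{\ell\ell}\,dA$ is the energy crossing the horizon, and
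\begin{equation}\label{prod}
S=S_W-\frac{\dot S_W}{2\pi T},\qquad
d_iS=\frac{dt}{8\pi GT}\int F\left(\sigma^2+\frac{n+1}{n}\theta^2\right)dA .
\end{equation}
Thus $d_iS\geq0$ when $F\geq0$. The entropy $S$ has the form of the dynamical entropy
of \cite{HWZ,KTZZ}. For $n=2$ and $\sigma=0$, the production is the bulk viscosity
term found near a point in \cite{EGJ}. Equation (\ref{first}) is exact, and applies
to black hole and cosmological event horizons alike.

We call the horizon a {\it cycle} if $U$, $\beta_i$ and $\gamma_{ij}$ are periodic in
$t$, with some period $t_0$. Here $\kappa+2\theta$ is not required to be constant. On
a cycle the function
\begin{equation}
w(t,x)=\int_t^{t+t_0}dt'\,\exp\int_t^{t'}(\kappa+2\theta)\,dt''
\end{equation}
is positive and periodic, and $\dot w+(\kappa+2\theta)w$ does not depend on $t$. We
multiply (\ref{ident}) by $w$ and integrate over a period. The left hand side
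vanishes after an integration by parts, and so
\begin{equation}\label{fRcycle}
\oint w\,T_{\ell\ell}\,dA\,dt=-\frac{1}{8\pi G}\oint
wF\left(\sigma^2+\frac{n+1}{n}\theta^2\right)dA\,dt .
\end{equation}
For $F\geq0$ this is the Clausius inequality.

\section{Clausius inequality for a general Lagrangian}

We now turn to the action $(16\pi G)^{-1}\int\sqrt{-g}\,L$ in $D\geq4$. We take $L$
to be a smooth function of the Riemann tensor, invariant under the full Lorentz
group including reflections. It is defined for all curvature tensors whose scalar
curvature lies in an open interval $J$, which may be the whole real line. Only
cycles with $R\in J$ on ${\cal H}$ are considered. The field equations are
\begin{equation}\label{eom}
E_{ab}\equiv P_a{}^{cde}R_{bcde}-\frac12Lg_{ab}+2\nabla^c\nabla^dP_{acbd}
=8\pi G\,T_{ab},\qquad P^{abcd}=\frac{\partial L}{\partial R_{abcd}} .
\end{equation}
As in (\ref{AClaw}) and (\ref{first}), the thermodynamic law is to be a property of
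the field equations themselves, whatever the matter is. Every metric is thus a
possible process, driven by the conserved source $E_{ab}/8\pi G$.

Suppose that (\ref{balance}) holds with $d_iS\geq0$, for an entropy $S$ that is a
function of state. Then $S$ returns to its value after a cycle, and
\begin{equation}\label{clausius}
\oint w\,T_{\ell\ell}\,dA\,dt\leq0 .
\end{equation}
The weight $w$ contains the inverse temperature and the normalization of the
vector that defines the heat. We say that the theory {\it obeys the Clausius
inequality} if a positive, continuous, periodic function $w$ satisfying
(\ref{clausius}) can be assigned to every cycle, in such a way that two cycles whose
metrics agree to second order in $r$ at $r=0$ receive the same $w$. The weight may
therefore depend on the surface gravity, the expansions, the curvature and the Wald
entropy density. The dependence may be nonlocal, and it may differ from theory to
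theory.

For a covector $\xi$ and a symmetric tensor $h$, define the curvature tensor
\begin{equation}
[\xi,h]_{abcd}=\xi_a\xi_ch_{bd}+\xi_b\xi_dh_{ac}-\xi_a\xi_dh_{bc}-\xi_b\xi_ch_{ad}.
\end{equation}
It depends only on the restriction of $h$ to the vectors annihilated by $\xi$, and
$[\xi,v\otimes v]=(\xi\wedge v)\otimes(\xi\wedge v)$. The highest-derivative part of
the linearized Riemann tensor is $-\frac12[\partial,h]$. We denote by $H(X,Y)$ the
second derivative of $L$ with respect to the Riemann tensor, in the directions $X$
and $Y$.

We first change the third transverse derivative of the metric. Starting from a
cycle, let
\begin{equation}
g_{ab}\to g_{ab}-\frac{\lambda}{3}\,r^3y_{ab},
\end{equation}
where $y$ is periodic in $t$ and has no $dr$ components. For every real $\lambda$
this is again a cycle, and it has the same weight $w$. The connection changes by
$O(r^2)$ and the curvature by $\lambda r[\ell,y]+O(r^2)$. Hence $P$ changes by
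$\lambda r\Pi+O(r^2)$, where $\Pi=H([\ell,y],\cdot\,)$. On ${\cal H}$ only the last
term of $E_{\ell\ell}$ is affected. In that term, every contribution with a factor
$\nabla^cr=\ell^c$ or $\nabla^dr=\ell^d$ vanishes by the antisymmetries of $P$. This
removes the $O(r^2)$ remainder, and leaves exactly
\begin{equation}
\Delta E_{\ell\ell}=2\lambda\,\ell^a\ell^b\,\Pi_{acbd}\nabla^c\nabla^dr
=\frac{\lambda}{2}\,H([\ell,y],[\ell,K]).
\end{equation}
In the last step we used that $\nabla\nabla r$ restricts to $K$ on ${\cal H}$. The
integral (\ref{clausius}) is thus affine in $\lambda$, and is bounded above only if
its slope is zero. Since $w>0$ and $y$ can be concentrated near any point, we obtain
\begin{equation}\label{null}
H([\ell,y],[\ell,K])=0
\end{equation}
for every symmetric tensor $y$.

This condition holds for every curvature tensor with $R\in J$, every null $\ell$, and
every symmetric $K$ with $K_{ab}\ell^b=0$, because all such data occur at a point of
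some cycle. To see this, take a metric with the given curvature at a point. Take a
spacelike $n$-surface through that point, orthogonal to $\ell$ and with second
fundamental form $K$ there. Near the point, the null hypersurface that it generates
can be put in the form (\ref{metric}). With a cutoff function, join $U$, $\beta_i$ and
$\gamma_{ij}$ to those of a static metric with $\Sigma$ a flat torus, and repeat the
result periodically in $t$. Finally, adding $r^2\chi$ to $U$ shifts $R$ on ${\cal H}$
by $-2\chi$, so that $R$ can be kept in $J$ without changing anything near the point.

Next we consider a circularly polarized wave on a static black brane,
\begin{equation}\label{wave}
ds^2=2\,dt\,dr-U(r)\,dt^2+b(r)^2\,(e^{\epsilon h})_{AB}\,dx^Adx^B,\qquad
h=\zeta(r)e^{-i\omega t}\,m\otimes m+{\rm c.c.}
\end{equation}
Here $x^1,x^2$ are coordinates on a torus, $m=(1,i)/\sqrt2$, $b(0)=1$, $U(0)=0$ and
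$U'(0)=2\kappa>0$. For $D>4$ we take the product with a flat torus. This metric is a
cycle. A shift of $t$ combined with a rotation of $x^A$ is a local isometry, so
$E_{\ell\ell}$ is constant on ${\cal H}$. {\it If this constant is positive,
(\ref{clausius}) fails for every weight.}

The constant can be found from the identity $\nabla_aE^a{}_t=0$. By the same symmetry
and $\sqrt{-g}=b^2$, it reads
\begin{equation}\label{cons}
\partial_r(b^2E^r{}_t)=\frac12\,b^2E^{AB}\dot g_{AB},
\end{equation}
and $E^r{}_t=E_{\ell\ell}$ at $r=0$. Choose $\zeta(r)=Z(\omega r)$, where $Z(\rho)$
vanishes for $\rho\geq1$ and $\omega$ is large. Beyond $r=1/\omega$ the metric is
static and $E^r{}_t=0$. The background value of $E^{AB}$ is isotropic, and it drops
out of (\ref{cons}) because $\tr e^{\epsilon h}$ is independent of $t$. Integrating
(\ref{cons}), we therefore have
\begin{equation}\label{intflux}
E_{\ell\ell}=-\frac{\epsilon^2}{2}\int_0^{1/\omega}b^4\,\delta E^{AB}\dot h_{AB}\,dr
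+O(\epsilon^3),
\end{equation}
where $\delta E$ is the linearization of $E$.

For large $\omega$ only the fourth-derivative part of $\delta E$ matters, and its
coefficients can be evaluated at $r=0$. By (\ref{eom}), the contraction of this part
with a tensor $k$ is $-\frac14H([\partial,k],[\partial,h])$, with all derivatives
acting on $h$. Rotational symmetry of the background excludes terms in $\zeta^2$. We
thus need only the real quartic form
\begin{equation}\label{Qdef}
Q(\xi)=H([\xi,\bar m\otimes\bar m],[\xi,m\otimes m]),\qquad\xi=\xi_t\,dt+\xi_r\,dr .
\end{equation}
In all the cases below, its value on the background horizon will have the form
\begin{equation}\label{Qform}
Q(\xi)=\xi_t\xi_r\,(q_0\,\xi_t^2+q_1\,\xi_t\xi_r).
\end{equation}
Substituting $\xi_t\to-i\omega$ and $\xi_r\to\omega\partial_\rho$, we find to leading
order
\begin{equation}
\delta E^{AB}\dot h_{AB}=-\frac{\omega^5}{4}
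\left[i\bar Z\,(iq_0Z'-q_1Z'')+{\rm c.c.}\right]
=\frac{\omega^5}{4}\,\partial_\rho\left[q_0|Z|^2-2q_1\,{\rm Im}(\bar ZZ')\right].
\end{equation}
Then (\ref{intflux}) becomes
\begin{equation}\label{flux}
E_{\ell\ell}=\frac{\epsilon^2\omega^4}{8}
\left[q_0|Z|^2-2q_1\,{\rm Im}(\bar ZZ')+O(\omega^{-1})\right]_{\rho=0}+O(\epsilon^3).
\end{equation}
The values $Z(0)$ and $Z'(0)$ are free. If $q_1\neq0$ or $q_0>0$, we can make
$E_{\ell\ell}$ positive by choosing first $Z$, then $\omega$ large, and then
$\epsilon$ small. The Clausius inequality therefore requires
\begin{equation}\label{qcond}
q_1=0,\qquad q_0\leq0
\end{equation}
on every such background.

\section{Thermodynamics of horizon cycles in four dimensions}

In this section we solve (\ref{null}) and (\ref{qcond}) for $D=4$.

Setting $y=K$ in (\ref{null}) shows that $L$ is affine along every direction
$[\ell,K]$. The Ricci tensor of $[\ell,K]$ is $\ell_a\ell_b\tr K$, so these
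directions do not change $R$. They include pure Weyl tensors, for traceless $K$, and
pure traceless Ricci tensors, for $K_{ij}\propto\gamma_{ij}$. Both representations of
the Lorentz group are irreducible. As $\ell$ varies, the directions $[\ell,K]$
therefore span all curvature tensors with $R=0$. In a basis made of such directions,
$L$ is affine in each coordinate separately. Hence $L$ is a polynomial in the Weyl
tensor and the traceless Ricci tensor $S_{ab}$, with coefficients that are smooth
functions of $R$. We may then take these two tensors to be complex. By invariance
under the complexified Lorentz group, (\ref{null}) also holds for complex $\ell$, $K$
and $y$.

Split the bivectors into their self-dual and anti-self-dual parts. These are two
three-dimensional spaces, which the complex Lorentz group rotates independently. The
curvature operator has the blocks
\begin{equation}
\begin{pmatrix}\Psi+u&\Phi\\ \Phi^T&\tilde\Psi+u\end{pmatrix},\qquad u=\frac{R}{12},
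\end{equation}
where $\Psi$ and $\tilde\Psi$ are symmetric and traceless, and $\Phi$ is equivalent to
$S_{ab}$. In a null tetrad $(\ell,k,m,\bar m)$ we have
\begin{equation}
\ell\wedge m=p,\qquad\ell\wedge\bar m=\tilde p,\qquad\ell\wedge k=v+\tilde v .
\end{equation}
Here $p$ and $\tilde p$ are arbitrary null vectors of the two spaces, $p$ and $v$ span
the plane $p^\perp$, and $\tilde p$ and $\tilde v$ span $\tilde p^\perp$. The tensors
$[\ell,K]$ are combinations of the symmetric products $pp$, $p\tilde p$ and
$\tilde p\tilde p$. The tensors $[\ell,y]$ are combinations of all products of $p$,
$\tilde p$ and $v+\tilde v$.

The condition $H(pp,\tilde p\tilde p)=0$ says that the traceless symmetric matrix
$\Gamma=\partial L/\partial\Psi$ does not depend on $\tilde\Psi$. The conditions
$H(pp,p\tilde p)=0$ and $H(pp,(v+\tilde v)\tilde p)=0$ then say that $p^T\Gamma p$ is
unchanged when $z\tilde p^T$ is added to $\Phi$, for any $z\in p^\perp$. The null
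vectors $\tilde p$ span their space, so $p^T\Gamma p$ depends on $\Phi$ only through
the vector $\Phi^Tp$. By invariance under rotations of the second space, it depends
only on the square of this vector:
\begin{equation}
p^T\Gamma p=\sum_{j\geq0}G_j(u,\Psi,p)\,(p^T\Phi\Phi^Tp)^j .
\end{equation}
The coefficient $G_j$ is holomorphic at every nonzero null $p$, and homogeneous of
degree $2-2j$ in $p$. The null directions form a Riemann sphere. Hence $G_j=0$ for
$j\geq2$, and $G_1$ is independent of $p$. The $\Phi$-dependent part of $\Gamma$ is
thus $G_1$ times the traceless part of $\Phi\Phi^T$. This must be a gradient with
respect to $\Psi$ for every $\Phi$, so $G_1$ is independent of $\Psi$ as well. A
reflection exchanges the two spaces, and we conclude that
\begin{equation}
L=L_W(u,\Psi)+L_W(u,\tilde\Psi)
+G_1(u)\left[\tr(\Psi\Phi\Phi^T)+\tr(\tilde\Psi\Phi^T\Phi)\right]+L_S(u,S).
\end{equation}

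Both $L_W$ and $L_S$ are invariant polynomials of a traceless symmetric $N\times N$
matrix $M$, with $N=3$ and $N=4$ respectively. By $H(pp,pp)=0$ and
$H(p\tilde p,p\tilde p)=0$, they are affine along the lines $M+\lambda zz^T$ with $z$
null. Such an invariant is a polynomial in the elementary symmetric functions
$\tau_2,\ldots,\tau_N$ of the eigenvalues $M_i$. Each $\tau_j$ is affine along these
lines, with slope $\sum_iz_i^2\,\partial\tau_j/\partial M_i$ in an eigenbasis. For
distinct eigenvalues the matrix $\partial\tau_j/\partial M_i$ is invertible, and the
condition that $z$ be null only fixes the slope of $\tau_1$. The slopes of
$\tau_2,\ldots,\tau_N$ are therefore arbitrary, and the invariant must be an affine
function of the $\tau_j$.

Apart from a term $f(R)$, only six functions of $u$ are left. They can be read off
from diagonal curvature tensors. In a complex orthonormal frame $e_0,\ldots,e_3$,
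write the sectional curvatures as
\begin{equation}
k_{0i}=u+\psi_i+\phi_i,\qquad k_{jl}=u+\psi_i-\phi_i,\qquad\psi_1+\psi_2+\psi_3=0,
\end{equation}
where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. Then
$\Psi=\tilde\Psi={\rm diag}(\psi_i)$ and $\Phi={\rm diag}(\phi_i)$. The eigenvalues of
$S$ are $\phi_1+\phi_2+\phi_3$ and $\phi_i-\phi_j-\phi_l$. The Lagrangian becomes
\begin{align}
L={}&f+c_1\sum_i\psi_i^2+c_2\,\psi_1\psi_2\psi_3+c_3\sum_i\psi_i\phi_i^2
+c_4\sum_i\phi_i^2\nonumber\\
&+c_5\,\phi_1\phi_2\phi_3
+c_6\Big(\sum_i\phi_i^4-2\sum_{i<j}\phi_i^2\phi_j^2\Big),\label{six}
\end{align}
and the functions $f$ and $c_1(u),\ldots,c_6(u)$ determine $L$ for all curvatures. The
Gauss-Bonnet density ${\cal G}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$ corresponds to
$24u^2+8\sum\psi_i^2-8\sum\phi_i^2$.

We have not yet used the direction $[\ell,y]\propto(e_0\wedge e_3)^2$, which changes
$R$. Take $\ell=e_0\pm ie_3$ and $K=e_1\otimes e_1$ in (\ref{null}), and add the
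equations for the two signs. Doing the same for $K=e_2\otimes e_2$, we get
\begin{equation}
\left(\frac{\partial}{\partial k_{01}}-\frac{\partial}{\partial k_{31}}\right)
\frac{\partial L}{\partial k_{03}}=0,\qquad
\left(\frac{\partial}{\partial k_{02}}-\frac{\partial}{\partial k_{23}}\right)
\frac{\partial L}{\partial k_{03}}=0 .
\end{equation}
The difference and the sum of these equations say that ${\cal D}=2\,\partial/\partial
k_{03}$ annihilates
\begin{align}
(\partial_{\psi_1}-\partial_{\psi_2})L&=(\psi_1-\psi_2)(2c_1-c_2\psi_3)
+c_3(\phi_1^2-\phi_2^2),\\
(\partial_{\phi_1}+\partial_{\phi_2})L&=2c_3(\psi_1\phi_1+\psi_2\phi_2)\nonumber\\
&\quad+(\phi_1+\phi_2)\left[2c_4+c_5\phi_3
+4c_6\big((\phi_1-\phi_2)^2-\phi_3^2\big)\right].
\end{align}
We have ${\cal D}u=1/3$, ${\cal D}\psi_1={\cal D}\psi_2=-1/3$, ${\cal D}\psi_3=2/3$,
${\cal D}\phi_1={\cal D}\phi_2=0$ and ${\cal D}\phi_3=1$. Comparing coefficients
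gives
\begin{equation}\label{rel}
c_2'=c_3'=c_6'=0,\qquad c_1'=c_2,\qquad c_5'=24c_6,\qquad 2c_4'+3c_5=2c_3,
\end{equation}
where the primes denote $d/du$.

Now we apply the second condition (\ref{qcond}). The curvature of the background in
(\ref{wave}) is specified by the scalars $u$, $\psi_3$, $\phi_3$ and by the traceless
part $B_{ab}$ of the Ricci tensor in the $(t,r)$ plane. The form $Q(\xi)$ is a
polynomial in $\xi$ and $B$, invariant under the Lorentz transformations and
reflections of this plane. By (\ref{null}) it vanishes for null $\xi$. Hence
\begin{equation}\label{Qcov}
Q(\xi)=\xi^2\left(\lambda_0\,\xi^2+\lambda_1\,B^{ab}\xi_a\xi_b\right),
\end{equation}
where $\lambda_0$ and $\lambda_1$ depend on the three scalars and on $\tr B^2$.

To find these coefficients, evaluate $Q$ at $\xi=e_0$ on a diagonal tensor with
$\psi_1=\psi_2$ and $\phi_1=\phi_2=\phi$. For such a tensor $B_{00}=2\phi$ and
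$\tr B^2=8\phi^2$. By rotational symmetry, $Q(e_0)$ is half the second derivative of
$L$ in the direction $\delta k_{01}=-\delta k_{02}=1$. From (\ref{six}),
\begin{align}
8Q(e_0)&=(\partial_{\psi_1}-\partial_{\psi_2}+\partial_{\phi_1}-\partial_{\phi_2})^2L
\nonumber\\
&=4(c_1+c_4)-2(c_2+c_3)\psi_3-2c_5\phi_3-8c_6\phi_3^2+8c_3\phi+32c_6\phi^2 .
\end{align}
The part odd in $\phi$ gives $\lambda_1=c_3/2$, and the even part gives $\lambda_0$.

On the horizon of the background we have $\xi^2=2\xi_t\xi_r$,
$B^{ab}\xi_a\xi_b=R_{rr}\xi_t^2$ and $\tr B^2=0$. Also $k_{12}=0$ there, so that
$\psi_3=\phi_3-u$. Thus (\ref{Qcov}) has the form (\ref{Qform}), with
\begin{equation}
q_0=c_3R_{rr},\qquad
q_1=2(c_1+c_4)+(c_2+c_3)(u-\phi_3)-c_5\phi_3-4c_6\phi_3^2 .
\end{equation}
The three quantities that occur here are
\begin{equation}
\phi_3=-\frac14U''(0),\qquad12u=-U''(0)-8\kappa\,b'(0),\qquad R_{rr}=-2b''(0),
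\end{equation}
and they can be chosen independently. Since $R_{rr}$ takes both signs, $q_0\leq0$
requires $c_3=0$. Since $\phi_3$ is arbitrary, $q_1=0$ then requires
\begin{equation}\label{rel2}
c_6=0,\qquad c_5=-c_2,\qquad2(c_1+c_4)=-c_2u .
\end{equation}
By (\ref{rel}), $c_2$ is constant and $2(c_1+c_4)'=2c_2-3c_5=5c_2$. The last equation
of (\ref{rel2}) gives $-c_2$ for the same derivative. Hence $c_2=c_5=0$, and
$c_1=-c_4$ is a constant. In other words, $L$ is a function of $R$ plus a constant
multiple of ${\cal G}$.

It remains to fix the sign of $F$. The term ${\cal G}$ does not contribute to the
field equations. For the metric (\ref{wave}) with a constant $\zeta\neq0$, we have
$\theta=0$ and $\sigma^2>0$. The scalar curvature is constant on ${\cal H}$, and can be
given any value in $J$ by the choice of $U''(0)$. Equation (\ref{fReq}) gives
$8\pi GT_{\ell\ell}=-F\sigma^2$, so the Clausius inequality requires $F\geq0$.
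Conversely, $F\geq0$ is sufficient by (\ref{fRcycle}). We have thus proved our main
result.

\medskip\noindent
{\it In four dimensions, a smooth parity-even Lagrangian $L(g_{ab},R_{abcd})$, defined
for $R\in J$, obeys the Clausius inequality if and only if
\begin{equation}\label{main}
L=f(R)+c\,{\cal G},\qquad f'(R)\geq0\ \ \mbox{on } J,
\end{equation}
with $c$ a constant.}

\section{Thermodynamics of horizon cycles in higher dimensions}

For $D\geq5$ we consider the theories
\begin{equation}\label{class}
L={\cal F}(R,I_1,I_2)+\sum_{j\geq2}\alpha_jL_j,\qquad
I_1=R_{ab}R^{ab},\quad I_2=R_{abcd}R^{abcd},
\end{equation}
where ${\cal F}$ is smooth on $J\times\mathbb{R}^2$ and
$L_j=2^{-j}\delta^{a_1b_1\cdots a_jb_j}_{c_1d_1\cdots c_jd_j}
R^{c_1d_1}{}_{a_1b_1}\cdots R^{c_jd_j}{}_{a_jb_j}$ are the Lovelock densities. Only
those with $2j<D$ affect the field equations.

The second derivatives of $I_1$, $I_2$ and $L_j$ vanish on the pair of directions in
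(\ref{null}), by $\ell^2=0$, $K_{ab}\ell^b=0$ and antisymmetry. The first derivatives
along $[\ell,K]$ are
\begin{equation}
\delta R=0,\qquad\delta I_1=2R_{\ell\ell}\tr K,\qquad
\delta I_2=8K^{ij}R_{\ell i\ell j}.
\end{equation}
Take a curvature tensor for which $R_{\ell i\ell j}$ has nonzero trace and nonzero
traceless part. Then $\delta I_1$ and $\delta I_2$ are arbitrary. Adding to this tensor
a constant curvature tensor and a suitable $[\ell,K]$ leaves $R_{\ell i\ell j}$
unchanged, and brings $(R,I_1,I_2)$ to any desired value. The directions $[\ell,y]$
change $R$ as well as $I_1$ and $I_2$. Hence (\ref{null}) says that
$\partial{\cal F}/\partial I_1$ and $\partial{\cal F}/\partial I_2$ are constants.
Absorbing $I_2$ into $L_2$, we are left with $f(R)+\alpha I_1$ plus Lovelock terms. For
this Lagrangian (\ref{Qdef}) gives $Q=2\alpha(\xi^2)^2$, so $q_1=8\alpha$ and
(\ref{qcond}) requires $\alpha=0$.

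To test the Lovelock terms we use the cycle
\begin{equation}
ds^2=2\,dt\,dr-U(r)\,dt^2+(e^{h})_{AB}\,dx^Adx^B+e^{2\nu r}dz^2
+\varrho^2d\Omega^2_{D-5}.
\end{equation}
Here $h$ is as in (\ref{wave}) with a constant $\zeta\neq0$, the coordinate $z$ is
periodic, and $\nu$ and $\varrho$ are constants. The last term is absent for $D=5$. On
${\cal H}$ the components $R_{\ell ikl}$ vanish by symmetry, and the contribution of
$L_j$ to $E_{\ell\ell}$ is
\begin{equation}\label{Lov}
j\,2^{1-j}\,\delta^{i\,i_1k_1\cdots i_{j-1}k_{j-1}}_{l\,l_1n_1\cdots l_{j-1}n_{j-1}}\,
{\cal W}^l{}_i\,R^{l_1n_1}{}_{i_1k_1}\cdots R^{l_{j-1}n_{j-1}}{}_{i_{j-1}k_{j-1}},
\end{equation}
with all indices along $\Sigma$ and ${\cal W}_{il}=R_{\ell i\ell l}$. As a matrix,
${\cal W}=\kappa K-\dot K-K^2$. Since $K$ is traceless, lies in the $x^A$ plane and has
constant norm, $\tr{\cal W}=-\sigma^2$ and $\tr({\cal W}K)=\kappa\sigma^2$.

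By the Gauss equation, the curvature along $\Sigma$ consists of that of the sphere and
of $R_{AzBz}=-\nu K_{AB}$. By antisymmetry, the latter occurs at most once in
(\ref{Lov}). Let $\hat L_j$ be the Lovelock densities of the sphere, with $\hat L_0=1$.
We then obtain the exact result
\begin{equation}\label{Lovflux}
E_{\ell\ell}=\sigma^2\Big[-F-\sum_{j\geq2}j\,\alpha_j\hat L_{j-1}
+2\kappa\nu\sum_{j\geq2}j(j-1)\,\alpha_j\hat L_{j-2}\Big].
\end{equation}
For $D=5$ the bracket is minus the familiar factor that multiplies the shear viscosity
of a Gauss-Bonnet black brane \cite{Brig}.

The density $\hat L_{j-2}$ is a nonzero multiple of $\varrho^{4-2j}$ precisely when
$2j<D$. If any of the corresponding $\alpha_j$ is nonzero, the last sum in
(\ref{Lovflux}) is therefore nonzero for some $\varrho$. We can then make
$E_{\ell\ell}$ positive by the choice of $\nu$, while adjusting $U''(0)$ to keep $R$
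fixed. This violates (\ref{clausius}), so all these $\alpha_j$ vanish. Equation
(\ref{Lovflux}) now requires $F\geq0$, which is sufficient by (\ref{fRcycle}).

\medskip\noindent
{\it For $D\geq5$, a theory of the form (\ref{class}) obeys the Clausius inequality if
and only if it is $f(R)$ with $f'\geq0$ on $J$, up to a constant multiple of the Euler
density when $D$ is even.}

\section{Conclusion and Discussion}

The laws (\ref{AClaw}) suggested that $f(R)$ gravity has a non-equilibrium horizon
thermodynamics, but they were restricted to two symmetric settings and left the sign of
the extra term open. On any null horizon, the null field equation of this theory is the
exact law (\ref{first}), with non-negative shear and bulk production. We have shown
that this property characterizes $f(R)$ gravity among all parity-even Lagrangians
$L(g_{ab},R_{abcd})$ in four dimensions, and within the class (\ref{class}) in higher
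dimensions. In the other theories, no choice of entropy, and no temperature of the kind
allowed in Sec.~3, makes the production non-negative for all processes.

This changes the comparison with Lovelock gravity made in \cite{AC}. The absence of an
extra term in that theory is a feature of spherical symmetry. Once the horizon has
shear, (\ref{Lovflux}) gives cycles that absorb positive energy at a constant rate
while returning to the same state. These cycles involve neither a change of topology,
as in \cite{SW}, nor a comparison of arbitrary cuts, as in \cite{SM}. They exclude
every entropy and every temperature.

The condition that $w$ depend on at most two transverse derivatives of the metric was
used only to derive (\ref{null}). Some such condition is necessary. For example, let
$L=R+\tilde L$, where $\tilde L$ is smooth and is supported on curvature tensors with
$R_{ab}k^ak^b>0$ for all null $k$. Then $E_{\ell\ell}=R_{\ell\ell}$ wherever
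$R_{\ell\ell}\leq0$, so a cycle with $T_{\ell\ell}\geq0$ has $R_{\ell\ell}\geq0$.
Equation (\ref{fRcycle}) for $f=R$ forces $R_{\ell\ell}=0$, and hence
$T_{\ell\ell}=0$. In this theory a weight fitted to $T_{\ell\ell}$ itself can always
satisfy (\ref{clausius}).

Our results treat the field equations as exact and allow any conserved source. The
violating cycles have toroidal factors in their cross-sections, and they use
frequencies, curvatures or curvature gradients for which the higher-order terms compete
with the Einstein term. There is thus no conflict with the second laws of effective
field theory \cite{HKR,DR}. Rather, the results show that beyond $f(R)$ gravity such
laws cannot be promoted to exact ones that hold for all horizons. We have not treated
parity-odd terms, derivatives of the curvature, or Lagrangians outside (\ref{class})
for $D\geq5$. In the last case the conditions of Sec.~3 remain available, and it would
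be interesting to know whether $f(R)$ gravity is again the only solution.

\end{document}
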